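\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\w}[1]{\langle #1\rangle}

\begin{document}

\title[Discrete H\"older spaces on groups]{Discrete H\"older spaces, their semigroup characterizations and the groups on which these hold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadias and De Le\'on-Contreras described the H\"older and Zygmund classes on $\Z$ through the heat and Poisson semigroups of the discrete Laplacian. We show that such a description holds on a finitely generated group, for all orders of smoothness, if and only if the group is finite-by-nilpotent. On these groups we prove it in the Besov scale, under a single size condition that is also necessary. This removes hypotheses that were needed so far even on $\Z$.

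The converse assumes nothing about the growth of the group. It rests on a discrete Glaeser inequality, which turns the smoothness of a resolvent kernel into a bound for its entropy.
\end{abstract}

\maketitle

\section{Introduction}

The H\"older space $C^\alpha(\R^d)$, $\alpha\notin\N$, is defined by a bound on the increments of the derivatives of order $[\alpha]$. At integer orders the appropriate substitute is the Zygmund class, where second differences are used. Taibleson \cite{Ta} and Stein \cite{St} showed that these spaces can be recognized from the size of the time derivatives of the heat and Poisson semigroups. Descriptions of this type shorten the proofs of many regularity results, and they have been sought for other operators; see \cite{Fo} for stratified Lie groups and \cite{DT} for Schr\"odinger operators.

H\"older classes on $\Z$ were studied in \cite{CRSTV}. Abadias and De Le\'on-Contreras \cite[Theorem 1.1]{AD} characterized them, and the Zygmund classes, by the semigroups of the discrete Laplacian, for every $\alpha>0$. Together with Mahillo \cite{ADM} they extended the result to Besov spaces on $\Z$. Bui and Duong \cite{BD} treated Hardy, Besov and Triebel--Lizorkin spaces on $\Z$ by square functions and molecules. In \cite{AD,ADM} the Poisson characterization requires $\sum_j|f(j)|(1+j^2)^{-1}<\infty$. This excludes the model function $|j|^\alpha$ as soon as $\alpha\ge1$. The heat characterization has its own size condition, which excludes the Zygmund function $j\log(1+|j|)$. The proofs depend on explicit formulas for Bessel functions.

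Our aim is to remove these restrictions and to find all the groups on which the theorem is true.

Let $G$ be an infinite group generated by a finite symmetric set $S\not\ni e$. We write $|x|$ for the word length and $V(R)=\#\{x:|x|\le R\}$. Convolution is written as a product, $Kf(x)=\sum_zK(z)f(z^{-1}x)$. An element $g\in G$ is identified with the unit mass at $g$, and $1$ is the unit mass at $e$. The differences and the Laplacian are
$$
\delta_g=g-1,\qquad \Delta=\sum_{s\in S}\delta_s=-\frac12\sum_{s\in S}\delta_{s^{-1}}\delta_s ,
$$
so that $\delta_gf(x)=f(g^{-1}x)-f(x)$. The symbol $\nabla^j$ stands for any product $\delta_{s_1}\cdots\delta_{s_j}$ with $s_i\in S$. The heat and Poisson kernels are $h_t=e^{t\Delta}$ and $P_y=e^{-y\sqrt{-\Delta}}$.

Given $\alpha>0$, we always write
$$
\alpha=n+\beta\quad(n\in\N_0,\ 0<\beta\le1),\qquad m=[\alpha]+1,\qquad k=[\alpha/2]+1 .
$$
For $\rho\ge1$ let $\mathcal T_\rho$ be the set of the following products of $m$ differences:
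$$
\delta_g\nabla^n\quad\text{if }\beta<1,\qquad \delta_g\delta_{g'}\nabla^n\quad\text{if }\beta=1,\qquad\text{where } |g|,|g'|\le\rho .
$$
For $1\le p,q\le\infty$ and $f:G\to\R$ put $\omega(f,\rho)=\max_{T\in\mathcal T_\rho}\|Tf\|_p$ and
\begin{align*}
[f]_\alpha&=\big\|\rho^{-\beta}\omega(f,\rho)\big\|_{L^q((1,\infty),d\rho/\rho)},\\
[f]_{H,\alpha}&=\big\|t^{k-\alpha/2}\|\partial_t^kh_tf\|_p\big\|_{L^q((0,\infty),dt/t)},\\
[f]_{P,\alpha}&=\big\|y^{m-\alpha}\|(\partial_y^mP_y)f\|_p\big\|_{L^q((0,\infty),dy/y)}.
\end{align*}
In the last line the kernel is differentiated before it is convolved with $f$. Let $B^\alpha_{p,q}=\{f:[f]_\alpha<\infty\}$ and $C^\alpha=B^\alpha_{\infty,\infty}$. For $G=\Z$ and $S=\{\pm1\}$ these are the classes of \cite{AD,ADM}, expressed through moduli of smoothness, except that no size condition is imposed when $\alpha\in\N$. Mixed and pure second differences are interchangeable there, since $2g\delta_g\delta_{g'}=\delta_{gg'}^2-g^2\delta_{g'}^2-\delta_g^2$ in an abelian group.

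The group $G$ is \emph{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient. Examples are $\Z^d$ and the discrete Heisenberg groups. Such groups have polynomial growth, that is, $V(R)\simeq R^D$ for $R\ge1$ and some $D\in\N$. For a group of polynomial growth we set
$$
\cL_m=\Big\{f:G\to\R:\ \sum_{x\in G}\frac{|f(x)|}{(1+|x|)^{D+m}}<\infty\Big\}.
$$
Both semigroup seminorms will be seen to make sense on $\cL_m$. Our first result is the characterization.

\begin{theorem}\label{main}
Let $\alpha>0$ and $1\le p,q\le\infty$. Suppose that $G$ is finite-by-nilpotent, or that $\alpha<1$ and $G$ has polynomial growth. For every $f:G\to\R$ the following are equivalent:
\begin{itemize}
\item[(1)] $f\in B^\alpha_{p,q}$;
\item[(2)] $f\in\cL_m$ and $[f]_{H,\alpha}<\infty$;
\item[(3)] $f\in\cL_m$ and $[f]_{P,\alpha}<\infty$.
\end{itemize}
Moreover, $[f]_\alpha\simeq[f]_{H,\alpha}\simeq[f]_{P,\alpha}$ for $f\in\cL_m$.
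\end{theorem}

On $\Z$, each of the size conditions of \cite{AD,ADM} implies $f\in\cL_m$, and the two functions mentioned above are now covered. The exponent in $\cL_m$ cannot be raised in general. If $m$ is odd, $f(j)=j^m$ belongs to $\cL_{m+\varepsilon}$ for all $\varepsilon>0$ and has $[f]_{H,\alpha}=0$, but $[f]_\alpha=\infty$.

The next two theorems show that the hypothesis on $G$ is the right one. In both, $p=q=\infty$ and $G$ is arbitrary. Following \cite{AD}, let $\Lambda_H^\alpha$ consist of the functions with $f/(1+|\cdot|)^\alpha\in\ell^\infty$ and $[f]_{H,\alpha}<\infty$. We also consider one half of the Poisson characterization:
\begin{equation}\label{ineq}
[f]_\alpha\le C\,[f]_{P,\alpha}\qquad\text{for all } f\in c_0(G).
\end{equation}

\begin{theorem}\label{converse}
The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is finite-by-nilpotent;
\item[(b)] $\Lambda_H^\alpha=C^\alpha$ for every $\alpha>0$, $\alpha\notin\N$;
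\item[(c)] \eqref{ineq} holds for some $\alpha\ge2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{threshold}
If \eqref{ineq} holds for some $\alpha\ge1$, then $G$ has subexponential growth. If in addition $G$ has polynomial growth, then $G$ is finite-by-nilpotent.
\end{theorem}

Thus, on a group of polynomial growth that is not finite-by-nilpotent, such as the infinite dihedral group, \eqref{ineq} holds exactly for $\alpha<1$. (The differences depend on the group and not only on its Cayley graph.) For groups that are not of intermediate growth, in particular for solvable and linear groups, (c) can be weakened to $\alpha\ge1$. We have not been able to decide whether a group of intermediate growth can satisfy \eqref{ineq} for some $1\le\alpha<2$.

As an application of Theorem \ref{main} we obtain the following.

\begin{theorem}[Schauder estimates]\label{schauder}
Let $G$ be finite-by-nilpotent, $\alpha>0$ and $1\le p,q\le\infty$. Then $f\in B^{\alpha+2}_{p,q}$ if and only if $f\in\cL_{m+2}$ and $\Delta f\in B^\alpha_{p,q}$. In that case $[f]_{\alpha+2}\simeq[\Delta f]_\alpha$.
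\end{theorem}

The closest precedent we know for the converse is due to ter Elst, Robinson and Sikora \cite{ERS}. On a connected Lie group \emph{assumed} to have polynomial growth, the second order Riesz transforms are bounded exactly when the group is a local direct product of a compact group and a nilpotent one. For discrete groups of polynomial growth, higher differences of random walk kernels and the harmonic correctors that obstruct them were studied by Alexopoulos \cite{Al}. We prove the kernel estimates we need, since they must be uniform over conjugates of the generators. That proof uses a convolution device familiar from the Gleason lemmas, see \cite{Tao}. Lemma \ref{glaeser} is a discrete $\ell^1$ relative of the inequalities of Glaeser \cite{Gl} and Lions and Villani \cite{LV}. For stronger entropy criteria for polynomial growth than the elementary one used here, see Blachar \cite{Bl}. The scheme of Section \ref{sec3} is the classical one of \cite{Ta,St}, also followed in \cite{AD,ADM}.

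Section \ref{sec2} contains the kernel estimates. Theorem \ref{main} is proved in Section \ref{sec3}, Theorems \ref{converse} and \ref{threshold} in Section \ref{sec4}, and Theorem \ref{schauder} in Section \ref{sec5}. Constants may depend on $G$, $S$ and the fixed exponents, and their value may vary between lines.

\section{Discrete heat and Poisson kernels}\label{sec2}

\subsection{Some known results}
We write $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$. The lower and upper central series are $\gamma_j(G)$ and $Z_j(G)$. Note that $G$ is finite-by-nilpotent if and only if some $\gamma_{\nu+1}(G)$ is finite. We use four published results.

\begin{itemize}
\item[(R1)] \cite[Theorem 5.1]{HS}. Let $G$ have polynomial growth of degree $D$, and let $\mu$ be a symmetric probability with support $S\cup\{e\}$. Then, for $i\ge1$ and $s\in S$,
$$\mu^i(x)\le Ci^{-D/2}e^{-|x|^2/(Ci)},\qquad|\delta_s\mu^i(x)|\le Ci^{-(D+1)/2}e^{-|x|^2/(Ci)}.$$
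\item[(R2)] \cite[Chapter 14]{DK}. If $G$ is nilpotent and $c\in\gamma_j(G)$, then $|c^i|\le C_c\,i^{1/j}$ for $i\geq1$. This passes to finite-by-nilpotent groups, because dividing by a finite normal subgroup changes lengths by a bounded amount.
\item[(R3)] \cite{Gr}. If $V(R)\le CR^C$ for $R\ge1$, then $G$ is virtually nilpotent. Hence it has polynomial growth in the sense above and a torsion-free nilpotent normal subgroup of finite index, see \cite{DK}.
\item[(R4)] \cite{Ba}. If $Z_\nu(G)$ has finite index in $G$, then $\gamma_{\nu+1}(G)$ is finite.
\end{itemize}

Two identities will be used repeatedly. If $g=s_1\cdots s_{|g|}$ and $x_i=s_1\cdots s_{i-1}$, then
\begin{equation}\label{expand}
\delta_g=\sum_{i=1}^{|g|}x_i\,\delta_{s_i}.
\end{equation}
Since $\delta_a\,x=x\,\delta_{a^x}$, every $K\in\ell^1$ satisfies
\begin{equation}\label{commute}
\delta_{a_1}\cdots\delta_{a_j}K=\sum_xK(x)\,x\,\delta_{a_1^x}\cdots\delta_{a_j^x}.
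\end{equation}

\subsection{Discrete heat kernel}
In this subsection $G$ has polynomial growth. For $t\ge0$ and $N\geq0$ put
$$
r=\sqrt{1+t},\qquad\w x=1+\frac{|x|}r,\qquad\|K\|_{1,N}=\sum_x|K(x)|\w x^N .
$$
Since $\w{xz}\le\w x\w z$, these norms are submultiplicative. Doubling or halving $t$ changes them by bounded factors.

With $\mu=1+\Delta/(2\#S)$ we have $h_t=\mathbb E\,\mu^J$, where $J$ is a Poisson variable of mean $2t\,\#S$. Each positive or negative moment of $(1+J)/r^2$ is bounded uniformly in $t$, and $\w x\le(1+|x|/\sqrt{1+J})(1+\sqrt{1+J}/r)$. So (R1) gives, for every $N$,
\begin{equation}\label{point}
h_t(x)+r|\delta_sh_t(x)|\le Cr^{-D}\w x^{-N}.
\end{equation}
Summing in $x$ and using \eqref{expand}, we get
\begin{equation}\label{first}
\|h_t\|_{1,N}\le C,\qquad\|\delta_gh_t\|_{1,N}\le C\w g^N\frac{|g|}r .
\end{equation}
For a conjugate $s^x$ with $|x|\simeq r$, this bound shows no decay. The next lemma recovers it.

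\begin{lemma}\label{conj}
Let $G$ be finite-by-nilpotent. For every $N$ there are $C,M$ such that
$$\|\delta_{s^x}h_t\|_{1,N}\le Cr^{-1}\w x^M,\qquad s\in S,\ x\in G,\ t\ge0.$$
\end{lemma}

\begin{proof}
Let $F=\gamma_{\nu+1}(G)$ be finite. Put $S_1=S$ and $S_{j+1}=\{[c,s]:c\in S_j,\ s\in S\}$, so that $S_j\subset\gamma_j(G)$. We prove by downward induction on $j\le\nu+1$ that for every $N$ there are $C,M$ with
\begin{equation}\label{Aj}
\|\delta_{c^x}h_t\|_{1,N}\le Cr^{-j}\w x^M,\qquad c\in S_j,\ x\in G.
\end{equation}

For $c_1,\dots,c_i\in F$ we have $\|\delta_{c_1}\cdots\delta_{c_i}h_t\|_{1,N}\le C_ir^{-i}$. This follows by induction on $i$ from \eqref{first} and from \eqref{commute} with $K=\delta_{c_i}h_{t/2}$, because $F$ is finite and normal. If $c\in F$ has order $L$, then $\delta_c=Q(c)\delta_c^{\nu+1}$ for some polynomial $Q$, since $z-1$ is the greatest common divisor of $(z-1)^{\nu+1}$ and $z^L-1$. Hence $\|\delta_ch_t\|_{1,N}\le Cr^{-\nu-1}$ for all $c\in F$. This gives \eqref{Aj} for $j=\nu+1$.

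Assume \eqref{Aj} for $j+1$, and fix $c\in S_j$ and $N$. For $s\in S$ and $z\in G$,
$$\delta_{c^{sz}}-\delta_{c^z}=c^z\,\delta_{[c,s]^z}.$$
Add these identities over the final segments $z$ of a shortest word for $x$. There are $|x|\le r\w x$ terms, and $\w{c^z}\le C\w x^2$ in each of them. So, for some $M$,
\begin{equation}\label{tele}
\|(\delta_{c^x}-\delta_c)h_t\|_{1,N}\le Cr^{-j}\w x^M .
\end{equation}
It remains to show that $\Phi(t)=r^j\|\delta_ch_t\|_{1,N}$ is bounded.

Let $0<\varepsilon\le1$, $r\ge1/\varepsilon$ and $L=\lceil(\varepsilon r)^j\rceil$. By (R2), $|c^i|\le C\varepsilon r$ for $0\le i\le L$. Therefore \eqref{first} gives $\|\delta_{c^i}h_t\|_{1,N+M}\le C\varepsilon$. From \eqref{commute} with $K=\delta_{c^i}h_t$, and from \eqref{tele}, we obtain
$$
\|\delta_c\delta_{c^i}h_{2t}\|_{1,N}\le\sum_x|K(x)|\w x^N\|\delta_{c^x}h_t\|_{1,N}\le C\varepsilon r^{-j}(\Phi(t)+1).
$$
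Now we apply the identity $L\delta_c=\delta_{c^L}-\sum_{i<L}\delta_c\delta_{c^i}$ to $h_{2t}$. It yields
$$
\Phi(2t)\le C\varepsilon^{-j}+C\varepsilon(\Phi(t)+1),
$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon\le1/2$. As $\Phi$ is bounded on bounded intervals, it is bounded.
\end{proof}

\begin{lemma}\label{higher}
Let $G$ be finite-by-nilpotent. For all $j\ge1$ and $N$ there are $C,M$ such that
$$\|\delta_{a_1}\cdots\delta_{a_j}h_t\|_{1,N}\le Cr^{-j}(1+\rho/r)^M$$
whenever $\rho\ge0$ and $a_i=s_i^{x_i}$ with $s_i\in S$, $|x_i|\le\rho$.
\end{lemma}

\begin{proof}
The case $j=1$ is Lemma \ref{conj}. For $j>1$ use \eqref{commute} with $K=\delta_{a_j}h_{t/2}$. Here $a_i^x=s_i^{x_ix}$ and $1+|x_ix|/r\le(1+\rho/r)\w x$. By induction the norm is at most $Cr^{1-j}(1+\rho/r)^{M'}\|K\|_{1,N+M'}$ for some $M'$. Apply Lemma \ref{conj} to $K$.
\end{proof}

\begin{lemma}\label{heat}
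Let $G$ and $\alpha$ be as in Theorem \ref{main}, and let $T\in\mathcal T_\rho$.
\begin{itemize}
\item[(i)] $\|\nabla^jh_t\|_{1,N}+\|h_t\nabla^j\|_{1,N}\le Cr^{-j}$ for $j\le1$, and for every $j$ if $G$ is finite-by-nilpotent.
\item[(ii)] $|\Delta^kh_t(x)|\le Cr^{-D-2k}\w x^{-N}$ and $|Th_t(x)|\le C_T(r+|x|)^{-D-m}$.
\item[(iii)] $\|Th_t\|_1\le C\min\{r^{-n},\rho^{m-n}r^{-m}\}$, with $C$ independent of $T$ and $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound for $\nabla^jh_t$ is \eqref{first} or Lemma \ref{higher}. The reflection $x\mapsto x^{-1}$ reverses products and fixes $h_t$, which gives the bound for $h_t\nabla^j$.

Since $\Delta$ commutes with $h_t$,
\begin{equation}\label{factor}
\Delta h_t=-\frac12\sum_{s\in S}(h_{t/2}\delta_{s^{-1}})(\delta_sh_{t/2}).
\end{equation}
Hence $\|\Delta^kh_t\|_{1,N}\le Cr^{-2k}$. By \eqref{expand} and \eqref{commute}, $T$ is a finite sum of terms $x\nabla^m$, so $\|Th_t\|_{1,N}\le C_Tr^{-m}$. By \eqref{point}, $|Kh_{t/2}(x)|\le Cr^{-D}\w x^{-N}\|K\|_{1,N}$ for every $K$. Taking $K=\Delta^kh_{t/2}$ and $K=Th_{t/2}$ proves (ii).

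Clearly $\|Th_t\|_1\le4\max\|\nabla^nh_t\|_1\le Cr^{-n}$, which proves (iii) for $r\le\rho$. Let $r>\rho$. If $\beta<1$, then $T$ is a sum of at most $\rho$ terms $x\nabla^m$, and we use (i). If $\beta=1$, then $T$ is a sum of at most $\rho^2$ terms $x\,\delta_{s^z}\nabla^{m-1}$ with $|z|\le\rho$, and we use Lemma \ref{higher}.
\end{proof}

\subsection{Discrete Poisson kernel}
On any group,
\begin{equation}\label{root}
A:=\sqrt{-\Delta}=\frac1{2\sqrt\pi}\int_0^\infty(1-h_\tau)\frac{d\tau}{\tau^{3/2}}
\end{equation}
belongs to $\ell^1$. So $P_y=e^{-yA}$ is an entire function of $y$ with values in $\ell^1$. Differentiating the subordination formula gives, for $i\ge0$ and $y>0$,
\begin{equation}\label{sub}
y^i\partial_y^iP_y=\int_0^\infty\psi_i\Big(\frac y{\sqrt t}\Big)h_t\,\frac{dt}t,\qquad|\psi_i(z)|\le C_ize^{-z^2/8},
\end{equation}
where $\psi_0(z)=ze^{-z^2/4}/(2\sqrt\pi)$ and $\psi_i(z)=z^i\psi_0^{(i)}(z)$.

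\begin{lemma}\label{poisson}
Let $G$ and $\alpha$ be as in Theorem \ref{main}, $T\in\mathcal T_\rho$ and $y>0$.
\begin{itemize}
\item[(i)] $|y^iT\partial_y^iP_y(x)|\le C_{i,T}(1+y+|x|)^{-D-m}$ for every $i\ge0$.
\item[(ii)] $\|TP_y\|_1\le C\min\{y^{-n},\rho^{m-n}y^{-m}\}$.
\item[(iii)] There is a function $\phi$ with $|\phi(z)|\le Cz^me^{-z^2/8}$ such that
$$y^m\partial_y^mP_y(x)=\int_0^\infty\phi\Big(\frac y{\sqrt t}\Big)t^k\Delta^kh_t(x)\,\frac{dt}t .$$
The integral of the absolute value is at most $C_y(1+|x|)^{-D-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
With $z=y/\sqrt t$ we have $r+|x|\ge c(1+y+|x|)/(1+z)$. So (i) follows from \eqref{sub} and Lemma \ref{heat}(ii). Part (ii) follows from \eqref{sub}, Lemma \ref{heat}(iii) and $r\ge\sqrt t$.

For (iii), note that $m=2k$ or $m=2k-1$. For $\lambda>0$,
$$
e^{-y\lambda}=\int_0^\infty\frac{ye^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}}\,e^{-t\lambda^2}dt,\qquad\frac{e^{-y\lambda}}\lambda=\int_0^\infty\frac{e^{-y^2/4t}}{\sqrt{\pi t}}\,e^{-t\lambda^2}dt .
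$$
Multiply the first identity (if $m$ is even) or the second (if $m$ is odd) by $y^m\lambda^{2k}$, and apply the spectral theorem to $A$ on $\ell^2$. This gives the formula, with $\phi$ a multiple of $z^{m+1}e^{-z^2/4}$ or of $z^me^{-z^2/4}$. By Lemma \ref{heat}(ii) with $N>D+m$, the integral of the absolute value is at most
\[
C_y(1+|x|)^{-N}+C_y\int_1^\infty r^{-D-m}\Big(1+\frac{|x|}r\Big)^{-N}\frac{dr}r\le C_y(1+|x|)^{-D-m}.\qedhere
\]
\end{proof}

In particular, $h_tf$, $\partial_t^kh_tf=h_t\Delta^kf$ and $(\partial_y^mP_y)f$ are given by absolutely convergent sums when $f\in\cL_m$.

\section{Proof of Theorem \ref{main}}\label{sec3}

Throughout this section $G$, $\alpha$, $p$ and $q$ are as in Theorem \ref{main}. By Young's inequality we mean that multiplicative convolution with a function in $L^1(dz/z)$ is bounded on $L^q(dz/z)$. Since $\omega(f,\cdot)$ is nondecreasing,
\begin{equation}\label{mono}
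\omega(f,\rho)\le C\rho^\beta[f]_\alpha,\qquad\rho\ge1.
\end{equation}

\begin{lemma}\label{size}
If $f\in B^\alpha_{p,q}$ and $0\le j\le n$, then $|\nabla^jf(x)|\le C_f(1+|x|)^{\alpha-j}\log(2+|x|)$. The logarithm can be omitted if $\alpha\notin\N$. In particular, $f\in\cL_m$.
\end{lemma}

\begin{proof}
Let $w=\nabla^nf$. We use \eqref{mono} and $\|\cdot\|_\infty\le\|\cdot\|_p$. If $\beta<1$, then $|w(x)-w(e)|\le C_f|x|^\beta$. If $\beta=1$, then
$$|w(xz)-w(x)-w(z)+w(e)|\le C_f\max\{|x|,|z|\}.$$
So $M(R)=\max_{|x|\le R}|w(x)-w(e)|$ satisfies $M(2R)\le2M(R)+C_fR$ for $R\in\N$, and $M(R)\le C_fR\log(2+R)$. This is the case $j=n$. The other cases follow by summing along shortest paths. Finally, $f\in\cL_m$ because $m>\alpha$ and $V(R)\le CR^D$.
\end{proof}

\begin{lemma}\label{toheat}
If $f\in B^\alpha_{p,q}$, then $[f]_{H,\alpha}\le C[f]_\alpha$.
\end{lemma}

\begin{proof}
Let $w=\nabla^nf$. Each term of \eqref{factor} is a product $KK'$ of two kernels with sum zero, so
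$$KK'=\sum_{g,g'}K(g)K'(g')\,\delta_g\delta_{g'}.$$
Whatever the value of $\beta$, $\|\delta_g\delta_{g'}w\|_p\le2\omega(f,\rho)$ for $|g|,|g'|\le\rho$. Group the pairs according to the dyadic size of $\max\{|g|,|g'|\}/r$, and use Lemma \ref{heat}(i) with $N=2$. We get
\begin{equation}\label{base}
\|\Delta h_tw\|_p\le Cr^{-2}\sum_{i\ge0}4^{-i}\omega(f,2^ir).
\end{equation}
Using \eqref{mono} for $t\le1$ and Minkowski's inequality for $t\ge1$, we conclude that
$$\Psi(t):=t^{1-\beta/2}\|\Delta h_tw\|_p\qquad\text{satisfies}\qquad\|\Psi\|_{L^q(dt/t)}\le C[f]_\alpha .$$
If $n=0$, this is the assertion.

Let $n\ge1$, so that $G$ is finite-by-nilpotent. Put $j=2k-n$, and note that $j>\beta$. The function $\Delta^kf$ is a linear combination of functions $\nabla^jw$. Lemmas \ref{heat}(i) and \ref{size} show that $\nabla^jh_\tau w\to0$ pointwise as $\tau\to\infty$. Hence
$$
\nabla^jw=-\int_0^\infty(\nabla^jh_{\tau/2})\,\Delta h_{\tau/2}w\,d\tau .
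$$
By \eqref{base} and \eqref{mono} the integrand has $\ell^p$ norm at most $C_f(1+\tau)^{-1-(j-\beta)/2}$, so the integral converges absolutely in $\ell^p$. By Lemma \ref{heat}(i), $\|h_t\nabla^jh_{\tau/2}\|_1\le C(t+\tau)^{-j/2}$. Therefore
$$
t^{k-\alpha/2}\|h_t\nabla^jw\|_p\le C\int_0^\infty\frac{t^{(j-\beta)/2}\tau^{\beta/2}}{(t+\tau)^{j/2}}\,\Psi(\tau/2)\,\frac{d\tau}\tau .
$$
As $0<\beta<j$, Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{topoisson}
If $f\in\cL_m$, then $[f]_{P,\alpha}\le C[f]_{H,\alpha}$.
\end{lemma}

\begin{proof}
By Lemma \ref{poisson}(iii) and Fubini's theorem,
$$
y^{m-\alpha}\|(\partial_y^mP_y)f\|_p\le C\int_0^\infty\Big(\frac y{\sqrt t}\Big)^{m-\alpha}e^{-y^2/8t}\;t^{k-\alpha/2}\|\Delta^kh_tf\|_p\,\frac{dt}t .
$$
Since $m>\alpha$, Young's inequality applies.
\end{proof}

\begin{lemma}\label{toholder}
If $f\in\cL_m$, then $[f]_\alpha\le C[f]_{P,\alpha}$.
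\end{lemma}

\begin{proof}
The convolution $P_yf$ need not exist, so we keep the differences on the kernel. Fix $T\in\mathcal T_\rho$ and $x\in G$, and let $U(y)=((TP_y)f)(x)$. By Lemma \ref{poisson}(i) and dominated convergence, $U$ is smooth and $y^iU^{(i)}(y)\to0$ as $y\to\infty$, for every $i\ge0$. For the same reasons, as $y\to0$ we have $U(y)\to Tf(x)$ and $y^iU^{(i)}(y)\to0$ for $i\ge1$. Integration by parts gives
$$
Tf(x)=\frac{(-1)^m}{(m-1)!}\int_0^\infty y^mU^{(m)}(y)\,\frac{dy}y .
$$

We have $(T\partial^mP)_{2y}=(TP_y)(\partial_y^mP_y)$. By Lemma \ref{poisson}, both factors are $O((1+|\cdot|)^{-D-m})$, and so is the convolution of their absolute values. Thus Fubini's theorem gives $U^{(m)}(2y)=\big((TP_y)[(\partial_y^mP_y)f]\big)(x)$. Taking $\ell^p$ norms and using Lemma \ref{poisson}(ii), we find
$$
\rho^{-\beta}\omega(f,\rho)\le C\int_0^\infty\min\Big\{\Big(\frac\rho y\Big)^{-\beta},\Big(\frac\rho y\Big)^{m-\alpha}\Big\}\,y^{m-\alpha}\|(\partial_y^mP_y)f\|_p\,\frac{dy}y .
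$$
Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{size} and \ref{toheat} give (1)$\Rightarrow$(2), Lemma \ref{topoisson} gives (2)$\Rightarrow$(3), and Lemma \ref{toholder} gives (3)$\Rightarrow$(1). The same lemmas compare the seminorms.
\end{proof}

\section{Proof of Theorems \ref{converse} and \ref{threshold}}\label{sec4}

Now $G$ is arbitrary, $p=q=\infty$ and $\alpha\ge1$. We work with the strictly positive probabilities
$$
u_t=(1-t\Delta)^{-m}=\int_0^\infty h_{t\tau}\,\frac{\tau^{m-1}e^{-\tau}}{(m-1)!}\,d\tau,\qquad v_t=(1-t\Delta)^{-m-1},\qquad t>0.
$$
They have finite first moments, because $\sum_x|x|h_t(x)\le t\,\#S$. They satisfy
\begin{equation}\label{du}
\partial_tu_t=m\Delta v_t=\frac mt(v_t-u_t).
\end{equation}
For $t\ge\tau$, the kernel $(1-\tau\Delta)(1-t\Delta)^{-1}=\frac\tau t+(1-\frac\tau t)(1-t\Delta)^{-1}$ is a probability. Hence, for every $K\in\ell^1$,
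\begin{equation}\label{dec}
\|Kv_t\|_1\le\|Ku_t\|_1\le\|Ku_\tau\|_1,\qquad t\ge\tau .
\end{equation}
For $0<\gamma\le\alpha$ we consider the condition
\begin{equation}\tag{$D_\gamma$}
\sum_{i\ge0}2^{i\gamma}\big\|\delta_g^{[\gamma]+1}u_{4^i}\big\|_1\le C|g|^\gamma\qquad\text{for all }g\in G.
\end{equation}

\subsection{From the characterization to kernel estimates}

\begin{lemma}\label{dual}
If \eqref{ineq} holds, then $(D_\alpha)$ holds. If statement (b) of Theorem \ref{converse} holds, then $(D_\alpha)$ holds for $\alpha=5/2$.
\end{lemma}

\begin{proof}
By \eqref{expand}, $\delta_g^j=\sum_ix_i\,\delta_{g^{x_i}}^{j-1}\delta_{s_i}$. Here $|g^{x_i}|\le|g|$, as $g^{x_i}$ is a cyclic permutation of the word for $g$. Applying this $n$ times gives
\begin{equation}\label{pure}
\|\delta_g^mf\|_\infty\le|g|^\alpha[f]_\alpha .
\end{equation}
Consider the functions
$$f=\sum_{i=0}^I2^{i\alpha}u_{4^i}f_i\in c_0(G),\qquad f_i\text{ finitely supported},\quad\|f_i\|_\infty\le1 .$$
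The supremum of $\delta_g^mf(e)$ over all of them is the left side of $(D_\alpha)$. So it suffices to show that $[f]_\alpha\le C$ for these functions.

Assume \eqref{ineq}. We have $\|\Delta(1-t\Delta)^{-1}\|_1\le2/t$, and so $\|(1-h_\tau)(1-t\Delta)^{-1}\|_1\le2\min\{1,\tau/t\}$. By \eqref{root}, $\|A(1-t\Delta)^{-1}\|_1\le Ct^{-1/2}$. Together with \eqref{sub}, this gives $\|(\partial_y^mP_y)u_{4^i}\|_1\le C\min\{y^{-m},2^{-im}\}$. Therefore
$$[f]_\alpha\le C[f]_{P,\alpha}\le C\sup_{y>0}\,y^{m-\alpha}\sum_{i\ge0}2^{i\alpha}\min\{y^{-m},2^{-im}\}\le C.$$

Assume now (b). For $\gamma\notin\N$ let $\|f\|_*=\|f/(1+|\cdot|)^\gamma\|_\infty$. The space $\Lambda_H^\gamma=C^\gamma$ is complete for both norms $\|f\|_*+[f]_{H,\gamma}$ and $\|f\|_*+[f]_\gamma$, since both seminorms are lower semicontinuous for $\|\cdot\|_*$. By the closed graph theorem these norms are equivalent. Right translations preserve the two seminorms, and $\|f(\cdot\,z)\|_*\to0$ as $|z|\to\infty$ if $f\in c_0$. Hence
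\begin{equation}\label{eqv}
[f]_{H,\gamma}\simeq[f]_\gamma,\qquad f\in c_0(G),\ \gamma\notin\N .
\end{equation}

We claim that $\|\Delta h_t\|_1\le C/t$. Let $\eta(t)=\sup_{\tau\ge t}\tau^{3/4}\|\Delta h_\tau\|_1$. This function is bounded, by \eqref{eqv} with $\gamma=1/2$. For $f\in c_0$ with $\|f\|_\infty\le1$, we use \eqref{eqv} with $\gamma=1/4$ and $\gamma=1/2$ to get
$$
t^{7/8}\|\Delta h_{2t}f\|_\infty\le C[h_tf]_{1/4}\le C[h_tf]_{1/2}^{1/2}\le C[h_tf]_{H,1/2}^{1/2}\le C\eta(t)^{1/2}.
$$
As $\eta$ is nonincreasing, it follows that $\eta(2t)\le Ct^{-1/8}\eta(t)^{1/2}$. So $\chi(t)=t^{1/4}\eta(t)$ satisfies $\chi(2t)\le C\chi(t)^{1/2}$. It is bounded on $(0,2]$, hence everywhere, and the claim follows.

Take $\alpha=5/2$, so that $k=2$ and $m=3$. The claim gives $\|\Delta^2h_tu_\tau\|_1\le C\min\{t^{-2},\tau^{-2}\}$. Summing as before, $[f]_{H,\alpha}\le C$ for our test functions, and \eqref{eqv} gives $[f]_\alpha\le C$.
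\end{proof}

From $\delta_{g^2}^j=(g+1)^j\delta_g^j$ we get $\|\delta_g^ju\|_1\le2^{-j}\|\delta_{g^2}^ju\|_1+\frac j2\|\delta_g^{j+1}u\|_1$. Iteration gives Marchaud's inequality: with $g_l=g^{2^l}$,
\begin{equation}\label{march}
\|\delta_g^ju\|_1\le\frac j2\sum_{l\ge0}2^{-jl}\|\delta_{g_l}^{j+1}u\|_1,\qquad u\in\ell^1 .
\end{equation}
We keep the notation $g_l=g^{2^l}$, and $s_l=s^{2^l}$, for the rest of the section.

\begin{lemma}\label{lower}
If $(D_\alpha)$ holds, then $(D_\gamma)$ holds for every integer $1\le\gamma\le\alpha$.
\end{lemma}

\begin{proof}
We may assume $\gamma<\alpha$. Choose $\gamma<\theta<\min\{\alpha,\gamma+1\}$. The estimate $\|\delta_g^ju_{4^i}\|_1\le C(2^{-i}|g|)^\theta$ holds for $j=m$, by $(D_\alpha)$ and the trivial bound $2^m$. By \eqref{march} it passes from $j+1$ to $j$ as long as $j>\theta$. So it holds for $j=\gamma+1$. Finally, $\sum_i2^{i\gamma}\min\{1,(2^{-i}|g|)^\theta\}\le C|g|^\gamma$.
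\end{proof}

\subsection{Entropy and volume growth}
For a strictly positive probability $v$ on $G$ let
$$
\cH(v)=-\sum_xv(x)\log v(x),\qquad\cI_g(v)=\sum_x\frac{(\delta_gv(x))_-^2}{v(x)},
$$
where $a_-=\max\{-a,0\}$. The second quantity is a Fisher information. It is not linear in $v$, but positivity allows us to bound it by $\ell^1$ norms of differences.

\begin{lemma}\label{glaeser}
For every $g\in G$ and $L\in\N$,
$$
\cI_g(v)\le8\sum_{l\ge0}4^{-l}\|\delta_{g_l}^3v\|_1\qquad\text{and}\qquad\cI_g(v)\le\frac2L\|\delta_gv\|_1+2L\|\delta_g^2v\|_1 .
$$
\end{lemma}

\begin{proof}
Let $X_l=2^{-l}\delta_{g_l}v$, $Y_l=4^{-l}\delta_{g_l}^2v$ and $Y=\sup_l|Y_l|$. Then
$$
X_{l+1}-X_l=2^{l-1}Y_l,\qquad Y_{l+1}-Y_l=4^{-l-1}(g_l+3)\delta_{g_l}^3v .
$$
Since $Y_l\to0$, the second identity gives $\|Y\|_1\le\sum_l4^{-l}\|\delta_{g_l}^3v\|_1$. Fix $x$ with $d:=-\delta_gv(x)>0$, and note that $d\le v(x)$. By the first identity,
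$$
0\le(g_lv)(x)=v(x)+2^lX_l(x)\le v(x)-2^ld+2^{2l-1}Y(x).
$$
Choose $l$ with $2v(x)/d\le2^l<4v(x)/d$. Then $v(x)\le8v(x)^2Y(x)/d^2$, that is, $d^2/v(x)\le8Y(x)$. Summing in $x$ proves the first inequality.

If $Ld\le2v(x)$, then $d^2/v(x)\le2d/L$. Otherwise we use
$$g^L=1+L\delta_g+\sum_{0\le i<L}(L-1-i)g^i\delta_g^2$$
and $(g^Lv)(x)\ge0$. They give $Ld/2\le Ld-v(x)\le L\sum_{i<L}|g^i\delta_g^2v(x)|$. So $d^2/v(x)\le d\le2\sum_{i<L}|g^i\delta_g^2v(x)|$. Summing in $x$ proves the second inequality.
\end{proof}

\begin{lemma}\label{entropy}
For every $I\in\N$,
$$\cH(u_{4^I})\le C(I+1)+C\sum_{0\le i<I}4^i\sup_{4^i\le t\le4^{i+1}}\ \sum_{s\in S}\cI_s(v_t).$$
\end{lemma}

\begin{proof}
Let $t\ge1$, and write $u=u_t$, $v=v_t$. From $(1-t\Delta)v\ge0$ we get
\begin{equation}\label{harnack}
v(sx)\le(\#S+1)\,v(x),\qquad s\in S,\ x\in G,
\end{equation}
and the same holds for $u$. Thus, for $t$ in a compact interval $[1,t_0]$, we have $|\log u|+|\log v|\le C(1+|x|)$. Also $u\le Cu_{t_0}$ and $v\le Cv_{t_0}$ there, by the integral formulas. This justifies the termwise differentiation and the rearrangements below. By \eqref{du},
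$$
\frac d{dt}\cH(u_t)=-m\sum_x\Delta v\,\log v+\frac mt\sum_x(v-u)\log\frac vu .
$$
Summation by parts, $\log z\le z-1$ and \eqref{harnack} give
$$
-\sum_x\Delta v\,\log v=\sum_{s\in S}\sum_x(\delta_sv(x))_-\log\frac{v(x)}{v(s^{-1}x)}\le(\#S+1)\sum_{s\in S}\cI_s(v).
$$
The second sum equals $\sum_xu\,\varphi(v/u)$, where $\varphi(z)=(z-1)\log z$ is convex. The ratio $v(x)/u(x)$ is the mean of $\tau/m$ for the probability on $(0,\infty)$ proportional to $h_{t\tau}(x)\tau^{m-1}e^{-\tau}d\tau$. By Jensen's inequality,
$$\sum_xu\,\varphi(v/u)\le\int_0^\infty\varphi(\tau/m)\frac{\tau^{m-1}e^{-\tau}}{(m-1)!}\,d\tau<\infty,$$
and the right side does not depend on $t$. Now integrate from $t=1$ to $t=4^I$.
\end{proof}

\begin{lemma}\label{growth}
If $(D_1)$ holds, then $G$ has subexponential growth. If $(D_2)$ holds as well, then $G$ has polynomial growth.
\end{lemma}

\begin{proof}
Let $a_i=2^i\max_s\|\delta_su_{4^i}\|_1$ and $b_i=2^i\max_s\|\delta_s^2u_{4^i}\|_1$. By $(D_1)$, $b_i\to0$. By \eqref{march} with $j=1$, $(D_1)$ and the trivial bound,
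\begin{equation}\label{ai}
\sum_{i\le I}a_i\le\sum_{s\in S}\sum_{l\ge0}2^{-l}\sum_{i\le I}2^i\|\delta_{s_l}^2u_{4^i}\|_1\le C\sum_{l\ge0}2^{-l}\min\{2^l,2^I\}\le C(I+1).
\end{equation}

We next compare volume and entropy. Put $u=u_{4^I}$ and $R=2^{I-1}/a_I$. By \eqref{expand}, $\|\delta_gu\|_1\le1/2$ for $|g|\le R$. So the probability $\bar u=V(R)^{-1}\sum_{|g|\le R}gu$ satisfies $\|\bar u-u\|_1\le1/2$, and clearly $\bar u\le1/V(R)$. The set $\Omega=\{u\ge e^{-4\cH(u)}\}$ has at most $e^{4\cH(u)}$ points, and $u(\Omega)\ge3/4$ by Markov's inequality. Hence $1/2\le\bar u(\Omega)\le e^{4\cH(u)}/V(R)$, that is,
\begin{equation}\label{vol}
\log V(2^{I-1}/a_I)\le4\cH(u_{4^I})+\log2 .
\end{equation}

Suppose that $(D_2)$ holds. Lemma \ref{entropy}, the first inequality of Lemma \ref{glaeser} and \eqref{dec} give
\begin{align*}
\cH(u_{4^I})&\le C(I+1)+C\sum_{s\in S}\sum_{l\ge0}4^{-l}\sum_{i<I}4^i\|\delta_{s_l}^3u_{4^i}\|_1\\
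&\le C(I+1)+C\sum_{l\ge0}4^{-l}\min\{4^l,4^I\}\le C(I+1).
\end{align*}
By \eqref{ai} and \eqref{vol}, $\log V(c2^I/(I+1))\le C(I+1)$ for all $I$. So $V$ is bounded by a polynomial, and (R3) applies.

If only $(D_1)$ is known, we use the second inequality of Lemma \ref{glaeser}. For every $L$,
$$\cH(u_{4^I})\le C(I+1)+C\sum_{i<I}2^i\Big(\frac{a_i}L+Lb_i\Big).$$
The numbers $\tilde a_I=\sum_{i\le I}2^{i-I}a_i$ satisfy $\sum_{I\le J}\tilde a_I\le C(J+1)$, by \eqref{ai}. So there is $C'$ such that $a_I\le\tilde a_I\le C'$ for infinitely many $I$. Along these $I$, \eqref{vol} gives $\log V(2^{I-1}/C')\le C2^I/L+o(2^I)$, with $C$ independent of $L$. The limit of $R^{-1}\log V(R)$ exists by submultiplicativity, and letting $L\to\infty$ shows that it is $0$.
\end{proof}

\subsection{Groups of polynomial growth}

\begin{lemma}\label{affine}
Assume $(D_1)$. If $w:G\to\R$ satisfies $\Delta w=0$ and $\delta_sw\in\ell^\infty$ for all $s\in S$, then $\delta_g^2w=0$ for all $g\in G$.
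\end{lemma}

\begin{proof}
Let $f_R=R\sin(w/R)$. Then $\delta_sf_R=\cos(w/R)\,\delta_sw+O(1/R)$, so $\|\Delta f_R\|_\infty\le C/R$. By \eqref{du}, $f_R=u_{R^2}f_R-m\int_0^{R^2}v_\tau\Delta f_R\,d\tau$. Hence, by \eqref{dec},
$$
\|\delta_g^2f_R\|_\infty\le R\|\delta_g^2u_{R^2}\|_1+\frac CR\int_0^{R^2}\|\delta_g^2u_\tau\|_1\,d\tau .
$$
By $(D_1)$ and \eqref{dec}, $\|\delta_g^2u_\tau\|_1=o(\tau^{-1/2})$. So the right side tends to $0$ as $R\to\infty$, while $f_R\to w$ pointwise.
\end{proof}

\begin{lemma}\label{rigid}
If $G$ has polynomial growth and $(D_1)$ holds, then $G$ is finite-by-nilpotent.
\end{lemma}

\begin{proof}
By (R3), $G$ has a torsion-free nilpotent normal subgroup $\Gamma$ of finite index, say of class $\nu$. Let $E=(\Gamma/[\Gamma,\Gamma])\otimes\R$, and let $\pi:\Gamma\to E$ be the natural map, whose image spans $E$. Conjugation defines a representation $\sigma$ of $G$ on $E$. It factors through the finite group $G/\Gamma$, so it is orthogonal for some inner product. We first show that $\sigma$ is trivial.

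Let $\mathcal R$ be a set of coset representatives of $\Gamma$, and write $\overline x$ for the representative of $x$. Put
$$b_0(g)=\frac1{\#\mathcal R}\sum_{\tau\in\mathcal R}\pi\big(g\tau\,(\overline{g\tau})^{-1}\big).$$
Then $b_0(gx)=b_0(g)+\sigma(g)b_0(x)$, and $b_0=\pi$ on $\Gamma$. If $\xi\in E$ is an invariant vector, then $g\mapsto(b_0(g),\xi)$ is a homomorphism. Since $S$ is symmetric, $\sum_sb_0(s)$ is therefore orthogonal to the invariant vectors. These vectors form the kernel of the self-adjoint operator $\sum_s(\sigma(s)-1)$. So there is $\zeta\in E$ such that the cocycle $b(g)=b_0(g)+(\sigma(g)-1)\zeta$ satisfies $\sum_sb(s)=0$. We still have $b=\pi$ on $\Gamma$.

The function $w(x)=b(x^{-1})$ satisfies $\delta_gw(x)=\sigma(x^{-1})b(g)$. So Lemma \ref{affine} applies to its coordinates, and
$$0=\delta_g^2w(e)=(\sigma(g)-1)b(g),\qquad g\in G.$$
Replace $g$ by $zg$, with $z\in\Gamma$. Since $\sigma(zg)=\sigma(g)$ and $b(zg)=\pi(z)+b(g)$, we get $(\sigma(g)-1)\pi(z)=0$. Thus $\sigma$ is trivial.

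Iterated commutators give $G$-equivariant surjections $E^{\otimes j}\to(\gamma_j(\Gamma)/\gamma_{j+1}(\Gamma))\otimes\R$, so $G$ acts trivially on these spaces too. Let $\Gamma_j$ be the set of elements of $\Gamma$ having a positive power in $\gamma_j(\Gamma)$. As $\Gamma$ is nilpotent, $\Gamma_j$ is a characteristic subgroup and $\Gamma/\Gamma_j$ is torsion-free. We have just shown that $z^g\equiv z$ modulo $\Gamma_{j+1}$ for $z\in\gamma_j(\Gamma)$ and $g\in G$. Roots are unique in the torsion-free nilpotent group $\Gamma/\Gamma_{j+1}$, so the same holds for $z\in\Gamma_j$. Since $\Gamma_1=\Gamma$ and $\Gamma_{\nu+1}=\{e\}$, we conclude that $\Gamma\subset Z_\nu(G)$. By (R4), $\gamma_{\nu+1}(G)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} and Lemma \ref{size} show that (a) implies (b) and (c). If (b) or (c) holds, Lemma \ref{dual} gives $(D_\alpha)$ for some $\alpha\ge2$, and Lemma \ref{lower} gives $(D_1)$ and $(D_2)$. Then $G$ has polynomial growth by Lemma \ref{growth}, and it is finite-by-nilpotent by Lemma \ref{rigid}.
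\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Lemmas \ref{dual} and \ref{lower} give $(D_1)$. The two assertions follow from Lemmas \ref{growth} and \ref{rigid}.
\end{proof}

\section{Applications}\label{sec5}

When $G$ is not abelian, the differences do not commute with $\Delta$. So a bound for $\Delta f$ cannot be transferred to all second differences of $f$ by differentiating the equation. The heat characterization avoids this difficulty.

\begin{proof}[Proof of Theorem \ref{schauder}]
If $f\in B^{\alpha+2}_{p,q}$, then $f\in\cL_{m+2}$ by Lemma \ref{size}. Also $[\Delta f]_\alpha\le C[f]_{\alpha+2}$, because $\Delta$ is a linear combination of products $\nabla^2$. Conversely, let $f\in\cL_{m+2}$ and $\Delta f\in B^\alpha_{p,q}$. Since $\partial_t^{k+1}h_tf=\partial_t^kh_t\Delta f$, two applications of Theorem \ref{main} give
\[
[f]_{\alpha+2}\le C[f]_{H,\alpha+2}=C[\Delta f]_{H,\alpha}\le C[\Delta f]_\alpha .\qedhere
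\]
\end{proof}

\end{document}
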